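\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\Fr}{Fr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

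\title[Iwasawa-type formula for cyclotomic function fields]
{An Iwasawa-type asymptotic formula for cyclotomic towers of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic growth of the $p$-part of the class number in the Carlitz cyclotomic tower, and more generally in ray class towers over any global function field of characteristic $p$.
These towers have Galois groups of infinite rank.
The $p$-adic valuation of the $n$-th class number, divided by the degree of the $n$-th layer, is $\lambda(n) + O(n^{-N})$ for every $N$, where $\lambda$ satisfies $\lambda(px) = \lambda(x)/p$.
We then prove the Ferrero--Washington-type theorem on which this formula depends.
Finally, we show that $n\lambda(n)$ either vanishes or oscillates between two positive constants.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

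For a global function field $F$, let $h_F$ be its class number, that is, the number of divisor classes of degree zero.
Throughout, $p$ is the characteristic and $\ord_p$ is the valuation with $\ord_p(p) = 1$.

The basic example of classical Iwasawa theory is the tower of cyclotomic fields $\Q(\mu_{p^n})$.
Iwasawa \cite{Iwa59} proved that the exponent of $p$ in the $n$-th class number has the form $\lambda n + \mu p^n + \nu$ for $n \gg 0$, and Ferrero--Washington \cite{FW79} proved that $\mu = 0$.

The counterpart of this tower for function fields is due to Carlitz and Hayes \cite{Hay74}.
Let $\fp \in \F_q[T]$ be irreducible of degree $d$, and let $C_n$ be the extension of $\F_q(T)$ generated by the $\fp^n$-torsion of the Carlitz module.
Its Galois group is $(\F_q[T]/\fp^n)^{\times}$.
In the limit we obtain a finite group times infinitely many copies of $\Z_p$, so the Iwasawa algebra is not noetherian and the usual structure theory is unavailable.
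The problem of finding an analogue of Iwasawa's formula for $\ord_p(h_{C_n})$ has remained open; to our knowledge, even the order of magnitude was not known.

We solve this problem in a more general setting.
Let $K$ be a global function field with constant field $\F_q$, and fix a place $\infty$.
Let $\fm = \prod_{\fp \in S} \fp^{a_{\fp}}$ be a modulus, where $S$ is a non-empty finite set of places with $\infty \notin S$ and all $a_{\fp} \geq 1$.
For $n \geq 1$, let $K_n$ be the maximal abelian extension of $K$ of conductor dividing $\fm^n$ in which $\infty$ splits completely.
By a \emph{cyclotomic tower} we mean a tower
\[
F_1 \subset F_2 \subset F_3 \subset \cdots, \qquad F_n = F K_n,
\]
where $F/K$ is a finite separable extension that is at most tamely ramified outside $S$.
We do not assume that $F/K$ is abelian or Galois.
The Carlitz tower is the case $K = \F_q(T)$, $\fm = \fp$, $F = C_1$.

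Our three main theorems are stated in Subsections \ref{ss:thm1}--\ref{ss:thm3}.

\subsection{Iwasawa-type asymptotic formula}\label{ss:thm1}

\begin{thm}\label{thm:main1}
Let $(F_n)$ be a cyclotomic tower.
There is a unique function
\[
\lambda \colon \Z[1/p]_{>0} \to \R_{\geq 0}
\]
such that $\lambda(px) = \lambda(x)/p$ and such that, for every $N \geq 1$,
\[
\ord_p(h_{F_n}) = [F_n : K] \bigl( \lambda(n) + O(n^{-N}) \bigr)
\]
as $n \to \infty$.
Moreover, $x \lambda(x)$ is bounded.
\end{thm}

The function $\lambda$ is given in Definition \ref{defn:lambda}.
Up to normalization, $\lambda(x)$ is the mean of the classical $\lambda$-invariant over a compact family of $\Z_p$-extensions inside the tower.

Table \ref{tab:works} summarizes the earlier results.
For $\Z_p$-extensions of function fields with finitely many ramified places, Iwasawa's formula was proved by Gold--Kisilevsky \cite{GK88}.
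For $\Z_p^d$-extensions, Li--Zhao \cite{LZ97} obtained the analogue of the formula of Cuoco--Monsky \cite{CM81}, and Wan \cite{Wan19} proved an exact polynomial formula.
These results do not cover any cyclotomic tower.
For the Carlitz tower, Guo--Shu \cite{GS99} proved lower bounds.
We know of no earlier upper bound better than $\ord_p(h_{C_n}) = O(n q^{dn})$, which comes from the Weil bound.
Theorem \ref{thm:main1} gives $O(q^{dn}/n)$, together with the main term.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c | c c}
tower & estimates & formula \\ \hline
$\Z_p$-extension & & Gold--Kisilevsky \cite{GK88} (exact) \\
$\Z_p^d$-extension & Li--Zhao \cite{LZ97} & Wan \cite{Wan19} (exact) \\
cyclotomic tower & Guo--Shu \cite{GS99} (lower bounds) & Theorem \ref{thm:main1} (asymptotic)
\end{tabular}
\caption{Results on $\ord_p$ of class numbers in towers of function fields}
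\label{tab:works}
\end{table}

Our starting point is the method of Kataoka \cite{Kat26} for ramified $\Z_p^d$-coverings of graphs, which also underlies \cite{Wan19}.
One writes the valuation as a sum over characters, sorts the characters by their ramification so that a single power series governs each class, and applies Monsky's theory of $p$-adic power series \cite{Mon81a}.
In a cyclotomic tower the power series has infinitely many variables, and Monsky's theorems do not apply to it.
We prove a substitute (Theorem \ref{thm:tail}).
It requires a non-degeneracy hypothesis, which is supplied by the next theorem.

\subsection{Ferrero--Washington-type theorem}\label{ss:thm2}

Put $F_{\infty} = \bigcup_n F_n$.
After replacing $F$ by a suitable layer, we set $\Gamma = \Gal(F_{\infty}/F)$ and let $\theta \in \Z_p[[\Gamma]]$ be the Stickelberger element (Subsection \ref{ss:stick}).

\begin{thm}\label{thm:main2}
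Let $H \subset \Gamma$ be a topologically finitely generated closed subgroup.
Then the image of $\theta$ in $\F_p[[\Gamma/H]]$ is nonzero.
\end{thm}

Thus $\mu = 0$ holds for the whole tower, and it continues to hold after finitely many unramified places are forced to split completely.
For the Carlitz tower and trivial $H$, a theorem of this kind was proved by Angl\`es--Bandini--Bars--Longhi \cite{ABBL20}, using $\fp$-adic $L$-functions in characteristic $p$.
Theorem \ref{thm:main1} needs non-trivial $H$, and our proof is of a different nature.
We show that a positive $\mu$-invariant could always be lowered by deforming the $\Z_p$-extension.

\subsection{Properties of the function $\lambda$}\label{ss:thm3}

\begin{thm}\label{thm:main3}
Let $(F_n)$ be a cyclotomic tower.
\begin{itemize}
\item[(1)]
Exactly one of the following holds.
\begin{itemize}
\item[(a)] We have $\lambda = 0$, and $p \nmid h_{F_n}$ for $n \gg 0$.
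\item[(b)] The function $x\lambda(x)$ is bounded below by a positive constant and is not constant.
In particular, $n \ord_p(h_{F_n})/[F_n : K]$ has no limit.
\end{itemize}
\item[(2)]
For the Carlitz tower, {\rm (b)} holds if and only if $p \mid d \, h_{C_1}$.
\item[(3)]
If $\widetilde{F}/F$ is a finite Galois $p$-extension unramified outside $S$, then the towers $(F K_n)$ and $(\widetilde{F} K_n)$ have the same function $\lambda$.
\end{itemize}
\end{thm}

For the Carlitz tower, then, $\ord_p(h_{C_n})$ is either identically zero or of exact order $q^{dn}/n$.
In the second case it is not a polynomial in $n$ and $p^n$, in contrast to the results of \cite{Wan19} and \cite{Kat26}.
Assertion (3) is a Kida-type formula.

\subsection{Structure of this paper}

Section \ref{sec:alg} contains the results on power series, and Section \ref{sec:ff} collects what we need about function fields.
In Section \ref{sec:formula} we deduce Theorem \ref{thm:main1} from Theorem \ref{thm:main2}.
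Theorem \ref{thm:main2} is proved independently in Section \ref{sec:FW}, and Theorem \ref{thm:main3} in Section \ref{sec:lambda}.

\section{Preliminaries on algebra}\label{sec:alg}

All homomorphisms between topological groups are continuous, and ``finitely generated'' is meant topologically.
We write $\vol$ for the Haar probability measure of a compact group.

Let $\Gamma$ be an abelian profinite group and $\alpha \in \Hom(\Gamma, \Z_p)$.
For $f$ in $\Z_p[[\Gamma]]$ or $\F_p[[\Gamma]]$, let $f_{\alpha} \in \F_p[[t]]$ be the image of $f$ under $\gamma \mapsto (1+t)^{\alpha(\gamma)}$ and reduction modulo $p$.
We have
\begin{equation}\label{eq:homog}
f_{p\alpha}(t) = f_{\alpha}(t^p).
\end{equation}
For a closed subgroup $H \subset \Gamma$, let $H^{\perp}$ be the group of those $\alpha$ that kill $H$, and let $I(H)$ be the kernel of $\F_p[[\Gamma]] \to \F_p[[\Gamma/H]]$.

\subsection{Finitely many variables}

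The following lemma is known.
It underlies Monsky's work on $\mu$-invariants \cite{Mon81b}, and it is also a case of Chai's rigidity theorem \cite{Cha08}.
We include a proof.

\begin{lem}\label{lem:zero}
Let $\Gamma \simeq \Z_p^d$ and $f \in \F_p[[\Gamma]]$.
Then $Z = \{\alpha \mid f_{\alpha} = 0\}$ is a finite union of sets $H^{\perp}$ with $f \in I(H)$.
\end{lem}

\begin{proof}
We use induction on $d$, and may assume $d \geq 1$ and $f \neq 0$.
Call a set \emph{thin} if it is covered by finitely many hyperplanes $\langle \gamma \rangle^{\perp}$ with $\gamma \in \Gamma \setminus \Gamma^p$.
It suffices to show that $Z$ is thin, for then the induction hypothesis applies to the images of $f$ in the rings $\F_p[[\Gamma/\langle \gamma \rangle]]$.

Suppose that $Z$ is not thin.
By \eqref{eq:homog} and the compactness of the set of surjective homomorphisms, there is a surjective $\alpha_0$ such that none of the sets
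\[
Z_k = \{\alpha \in Z \mid \alpha \equiv \alpha_0 \bmod p^k\}
\]
is thin.
The ideals $J_k = \{g \mid g_{\alpha} = 0 \text{ for all } \alpha \in Z_k\}$ increase with $k$, so they equal a fixed ideal $J$ for $k \gg 0$.
Choose a basis $u_1, \dots, u_d$ of $\Gamma$ with $\alpha_0(u_i) = 0$ for $i < d$ and $\alpha_0(u_d) = 1$, and expand
\[
f(u_1, \dots, u_{d-1}, u_d(1+s)) = \sum_{j \geq 0} f^{(j)} s^j.
\]
For $\alpha \in Z_k$, we have
\[
\sum_j (f^{(j)})_{\alpha} \, s^j \equiv f_{\alpha}\bigl((1+t)(1+s) - 1\bigr) = 0 \pmod{s^{p^k}}.
\]
Hence $f^{(j)} \in J$ for all $j$.
Substituting $s = u_d^{-1}(1+s') - 1$, we find that every coefficient of $f(u_1, \dots, u_{d-1}, 1+s')$, as a power series in $s'$, lies in $J$.
One of these coefficients is nonzero, and it involves only $u_1, \dots, u_{d-1}$.
By the induction hypothesis, $Z_k$ is thin for $k \gg 0$.
This is a contradiction.
\end{proof}

We next need an estimate that is uniform in a family of power series.
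For $g \in \F_p[[t]][[\Gamma]]$ and $\beta \in \Hom(\Gamma, \Z_p)$, let $g[\beta] \in \F_p[[t]]$ be the result of the $\F_p[[t]]$-linear substitution $\gamma \mapsto (1+t)^{\beta(\gamma)}$.
The rescaling argument below is in the spirit of Furstenberg's microsets \cite{Fur08}.

\begin{prop}\label{prop:unif}
Let $\Gamma \simeq \Z_p^D$ and $N \geq 1$.
Let $f \in \F_p[[\Gamma]]$, and suppose that $f \notin I(H)$ for every closed subgroup $H$ of rank at most $N$.
Let $\cF$ be the set of $g \in \F_p[[t]][[\Gamma]]$ with $g \equiv f \bmod t$.
Then there is a constant $m_0$ such that
\[
\vol \{\beta \in \Hom(\Gamma, \Z_p) \mid \ord_t g[\beta] \geq m\} \leq (m_0/m)^N
\]
for all $g \in \cF$ and all real $m > 0$.
\end{prop}

\begin{proof}
\emph{Step 1: exact zeros.}
Let $g \in \cF$.
We regard $g$ as an element of $\F_p[[\Z_p \times \Gamma]]$, with $1+t$ generating the first factor, so that $g[\beta] = g_{(1, \beta)}$.
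Suppose $g \in I(H)$ for a closed subgroup $H \subset \Z_p \times \Gamma$.
Putting $t = 0$ gives $f \in I(H')$, where $H'$ is the projection of $H$ to $\Gamma$, so $H'$ has rank at least $N+1$.
By Lemma \ref{lem:zero}, the set $Z(g) = \{\beta \mid g[\beta] = 0\}$ therefore lies in finitely many affine subspaces of codimension at least $N+1$.
Hence there is an integer $B = B(g) \geq 1$ such that $Z(g)$ meets at most $p^{(D-N)B}$ residue classes modulo $p^B$.

\emph{Step 2: compactness.}
The union of the remaining classes is compact, so on it we have $\ord_t g[\beta] < m(g)$ for some integer $m(g)$.
The same inequality holds there for every $g'$ that is congruent to $g$ modulo the $m(g)$-th power of the maximal ideal.
Since $\cF$ is compact, we obtain a constant $m_0$ with the following property.
For each $g \in \cF$ there is $B \geq 1$ such that $\{\beta \mid \ord_t g[\beta] \geq m_0\}$ meets at most $p^{(D-N)B}$ classes modulo $p^B$.

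\emph{Step 3: rescaling.}
Let $g \in \cF$, and fix $\beta_0$ and $B \geq 1$.
Apply the substitution $\gamma \mapsto (1+t)^{\beta_0(\gamma)} \gamma$ to $g$, and write the result as
\[
\sum_{i=0}^{p^B - 1} t^i g_i(t^{p^B}), \qquad g_i \in \F_p[[t]][[\Gamma]].
\]
Putting $t = 0$ shows that $g_0 \in \cF$.
As $(1+t)^{p^B} = 1 + t^{p^B}$, we have
\[
g[\beta_0 + p^B \beta] = \sum_i t^i \, g_i[\beta](t^{p^B}).
\]
The terms involve distinct exponents modulo $p^B$, so
\begin{equation}\label{eq:rescale}
\ord_t g[\beta_0 + p^B \beta] \leq p^B \ord_t g_0[\beta].
\end{equation}

\emph{Step 4: induction.}
The assertion is trivial for $m \leq m_0$.
Let $m > m_0$, and assume the assertion for all values up to $m/p$.
Given $g$, take $B$ as in Step 2.
By \eqref{eq:rescale}, the set in question has relative measure at most $(m_0 p^B/m)^N$ in each class modulo $p^B$.
The classes that it meets have total measure at most $p^{-NB}$.
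The product of these two bounds is $(m_0/m)^N$.
\end{proof}

\subsection{Infinitely many variables}\label{ss:inf}

Now let $\Gamma = \prod_{i \geq 1} u_i^{\Z_p}$ be a product of countably many copies of $\Z_p$.
Suppose we are given weights $w_i > 0$ with
\begin{equation}\label{eq:weights}
\#\{i \mid w_i \leq J\} = O(J) \qquad (J \to \infty),
\end{equation}
and put $w = \min_i w_i$.
Let $|\cdot|$ be the $p$-adic absolute value.

\begin{defn}
For a real number $x > 0$, let $\Gamma(x)$ be the closed subgroup generated by the $u_i^{p^e}$ with $e \geq 0$ and $p^e w_i \geq x$.
We also set
\[
\cH_x = \{\alpha \in \Hom(\Gamma, \Q_p) \mid |\alpha(u_i)| < px/w_i \text{ for all } i\}.
\]
\end{defn}

If $e_i$ is the least integer with $p^{e_i} w_i \geq x$, then $\cH_x = \prod_i p^{-e_i} \Z_p$.
Thus $\cH_x$ is a compact group, and $\cH_{px} = p^{-1} \cH_x$.
Fix an isomorphism $\Q_p/\Z_p \simeq \mu_{p^{\infty}}$, and let $\chi_{\alpha}$ be the finite character of $\Gamma$ induced by $\alpha$.
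Then $\alpha \mapsto \chi_{\alpha}$ is a surjective homomorphism from $\cH_x$ to the character group of $\Gamma/\Gamma(x)$.

\begin{defn}
Let $\theta \in \Z_p[[\Gamma]]$.
For $\alpha \in \Hom(\Gamma, \Q_p)$, choose $k$ such that $p^k \alpha$ takes values in $\Z_p$, and set
\[
l(\alpha) = p^{-k} \ord_t \theta_{p^k \alpha} \in [0, \infty].
\]
This is independent of $k$ by \eqref{eq:homog}, and $l(p\alpha) = p \, l(\alpha)$.
We call $\theta$ \emph{non-degenerate} if its image in $\F_p[[\Gamma/H]]$ is nonzero for every finitely generated closed subgroup $H$.
\end{defn}

For $k \geq 1$, the ring $\Z_p[\mu_{p^k}]/p$ is isomorphic to $\F_p[t]/(t^{(p-1)p^{k-1}})$, with $1+t$ corresponding to a primitive $p^k$-th root of unity.
It follows that
\begin{equation}\label{eq:tilt}
\min\{1, \ord_p \chi_{\alpha}(\theta)\} = \min\Bigl\{1, \frac{p}{p-1} \, l(\alpha)\Bigr\}.
\end{equation}

\begin{thm}\label{thm:tail}
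Suppose that $\theta$ is non-degenerate.
For every $N \geq 1$ there is a constant $c_N$ such that
\[
\vol\{\alpha \in \cH_x \mid x \, l(\alpha) \geq m\} \leq c_N \, m^{-N}
\]
for all $x > 0$ and $m > 0$.
In particular, every moment of $x \, l(\alpha)$ on $\cH_x$ is bounded independently of $x$.
\end{thm}

\begin{proof}
Let $H$ be generated by an $N$-tuple of elements of $\Gamma$.
The image of $\theta$ in $\F_p[\Gamma/H\Gamma']$ is nonzero for some open subgroup $\Gamma'$, and this remains true when the tuple is changed modulo $\Gamma'$.
The set of $N$-tuples is compact, so a single $\Gamma'$ works for all of them.
Choose $D$ with $u_i \in \Gamma'$ for all $i > D$, and let $\mathrm{pr} \colon \Gamma \to \Z_p^D$ be the projection to the first $D$ factors.
Then the image $f \in \F_p[[\Z_p^D]]$ of $\theta$ satisfies the hypothesis of Proposition \ref{prop:unif}.

The measure to be estimated is unchanged when $x$ is multiplied by $p$, so we may assume $w/p < x \leq w$.
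Then $\cH_x \subset \Hom(\Gamma, \Z_p)$.
Regard $Y = \Hom(\Z_p^D, \Z_p)$ as a subgroup of $\Hom(\Gamma, \Z_p)$, and choose $c \geq 0$ with $p^c Y \subset \cH_{w/p} \subset \cH_x$.

For $\alpha \in \cH_x$, let $g \in \F_p[[t]][[\Z_p^D]]$ be the image of $\theta$ under $\gamma \mapsto (1+t)^{\alpha(\gamma)} \mathrm{pr}(\gamma)$.
Then $g \equiv f \bmod t$ and $g[\beta] = \theta_{\alpha + \beta}$ for $\beta \in Y$.
By Proposition \ref{prop:unif}, the set where $l \geq m/x$ has relative measure at most $p^{cD}(m_0 w/m)^N$ in the coset $\alpha + p^c Y$.
Averaging over the cosets gives the theorem.
\end{proof}

\section{Preliminaries on function fields}\label{sec:ff}

\subsection{The Stickelberger element}\label{ss:stick}

Put $K_{\infty} = \bigcup_n K_n$ and $G = \Gal(K_{\infty}/K)$.
For $\fp \in S$, let $K_{\fp}$ be the completion and $U_{\fp}^{(j)}$ its $j$-th unit group.
By class field theory,
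\[
\cU_n = \prod_{\fp \in S} U_{\fp}^{(n a_{\fp})} \qquad (n \geq 1)
\]
is an open subgroup of $G$, with fixed field $K_n$.

The constant field of $F_{\infty}$ is finite, because $\infty$ splits completely in $K_{\infty}$.
Choose $n_0$ such that $F_{n_0}$ contains this constant field and $F \cap K_{\infty} \subset K_{n_0}$.
Replacing $F$ by $F_{n_0}$ does not change $F_n$ for $n \geq n_0$, so from now on we assume $F = F_{n_0}$.
Then
\[
\Gamma = \Gal(F_{\infty}/F) = \cU_{n_0}, \qquad \Gal(F_{\infty}/F_n) = \cU_n \quad (n \geq n_0).
\]
For the Carlitz tower we can take $n_0 = 1$.

Let $\pi$ be a uniformizer of $K_{\fp}$.
The elements $1 + c\pi^j$, where $p \nmid j$ and $c$ runs over an $\F_p$-basis of the residue field, form a topological $\Z_p$-basis of $U_{\fp}^{(1)}$.
The subgroup $U_{\fp}^{(r)}$ is generated by the $(1 + c\pi^j)^{p^e}$ with $jp^e \geq r$.
For each $\fp$, $j$ and $c$, we take the least $e \geq 0$ with $jp^e \geq n_0 a_{\fp}$ and give $(1 + c\pi^j)^{p^e}$ the weight $jp^e/a_{\fp}$.
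This puts $\Gamma$ in the situation of Subsection \ref{ss:inf}, with $\Gamma(n) = \cU_n$ for $n \geq n_0$.

Let $S_F$ be the set of places of $F$ above $S$, and let $q_F$ be the order of the constant field of $F$.
With $\Fr_v$ the geometric Frobenius, consider
\[
\theta(u) = \prod_{v \notin S_F} (1 - \Fr_v \, u^{\deg v})^{-1} \in \Z_p[[\Gamma]][[u]].
\]
For a non-trivial finite character $\chi$ of $\Gamma$, the primitive $L$-function $L(\chi, u)$ is a polynomial, since $F_{\infty}/F$ contains no constant extension.
Hence $(1 - q_F u)\theta(u)$ is a polynomial over each finite quotient of $\Gamma$, and $\theta(u)$ converges at $u = 1$.
The \emph{Stickelberger element} is $\theta = \theta(1)$.
For $\chi \neq 1$ we have
\begin{equation}\label{eq:interp}
\chi(\theta) = L(\chi, 1) \prod_{v} (1 - \chi(\Fr_v)),
\end{equation}
where $v$ runs over the places in $S_F$ at which $\chi$ is unramified.
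The zeta function of $F$ gives
\begin{equation}\label{eq:aug}
\aug(\theta) =
\begin{cases}
h_F \deg v/(1 - q_F) & \text{if } S_F = \{v\}, \\
0 & \text{if } \# S_F \geq 2.
\end{cases}
\end{equation}

\begin{defn}\label{defn:lambda}
With $l(\alpha)$ attached to the Stickelberger element $\theta$, we set
\[
\lambda(x) = \frac{p}{(p-1)[F : K]} \int_{\cH_x} l(\alpha) \, d\alpha,
\]
where $d\alpha$ is the Haar probability measure.
\end{defn}

\subsection{Cohomology with compact support}\label{ss:coh}

Let $L$ be the Galois closure of $F/K$.
It is tamely ramified outside $S$.
Let $\Pi$ be the Galois group over $K$ of the maximal extension of $L$ unramified outside $S$.
It surjects onto $G$.
For $\fp \in S$, fix a decomposition group $D_{\fp} \subset \Pi$.
For $v \notin S$, the inertia group $I_v \subset \Pi$ is finite of order prime to $p$.

Let $X$ be the smooth projective curve of $K$, and put $V = X \setminus S$.
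A finite $\F_p[\Pi]$-module $M$ defines a constructible sheaf on $V$ with stalks $M^{I_v}$, and this functor is exact.
We write $H^i_c(M)$ for the cohomology on $X$ of the extension of this sheaf by zero.
For profinite modules we take inverse limits.
We use the following standard facts (see \cite{Mil80}).
\begin{itemize}
\item
For finite $M$, the groups $H^i_c(M)$ are finite and vanish unless $i \in \{1, 2\}$.
In particular, $H^2_c$ is right exact.
\item
There is an exact sequence
\begin{equation}\label{eq:loc}
\bigoplus_{\fp \in S} H^0(K_{\fp}, M) \to H^1_c(M) \to H^1(\Pi, M) \to \bigoplus_{\fp \in S} H^1(K_{\fp}, M) \xrightarrow{\sum \partial_{\fp}} H^2_c(M).
\end{equation}
\item
A class in $H^1_c(M)$ is represented by a cocycle $c \colon \Pi \to M$ together with elements $y_{\fp} \in M$ such that $c(g) = (g-1)y_{\fp}$ for $g \in D_{\fp}$.
\end{itemize}

The link with $L$-functions is the following theorem of Crew \cite{Cre87} and Emerton--Kisin \cite{EK01}.

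\begin{thm}\label{thm:EK}
Let $R$ be $\F_p[[t]]$ or $\F_p[[t,s]]$, and let $M$ be a finite free $R$-module with a continuous action of $\Pi$.
There is a square matrix $\Theta$ over $R$ with the following properties.
\begin{itemize}
\item[(1)]
For every quotient ring $R'$ of $R$, the kernel and cokernel of $\Theta$ over $R'$ are $H^1_c(M \otimes_R R')$ and $H^2_c(M \otimes_R R')$, functorially in $R'$.
\item[(2)]
The series
\[
L(M, u) = \prod_{v \notin S} \det(1 - u^{\deg v} \Fr_v \mid M^{I_v})^{-1}
\]
converges at $u = 1$, and $L(M, 1)$ is a unit multiple of $\det \Theta$.
\end{itemize}
\end{thm}

Indeed, over $\overline{\F}_q$ the compactly supported cohomology is concentrated in degree one.
It is therefore a finite free $R$-module whose formation commutes with base change, and $\Theta$ is the matrix of $1 - \Fr$ on it.
Assertion (2) is \cite[Theorem 1.5]{EK01}, applied to the finite quotients of $R$.

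We also need a form of strong approximation.

\begin{lem}\label{lem:surj}
Let $\fp \in S$, and let $M$ be a finite $\F_p[\Pi]$-module generated by an element $e$ that is fixed by $D_{\fp}$.
Then the map
\[
H^1(K_{\fp}, \F_p) \to H^2_c(M), \qquad b \mapsto \partial_{\fp}(b \, e),
\]
is surjective.
\end{lem}

\begin{proof}
Let $\Pi'$ be the stabilizer of $e$.
Since $H^2_c$ is right exact, we may assume that $M = \F_p[\Pi/\Pi']$ and that $e$ is the trivial coset.
Let $X'$ be the curve whose function field is fixed by $\Pi'$, and let $j \colon V' \hookrightarrow X'$ be the inverse image of $V$.
Then $H^2_c(M) = H^2(X', j_! \F_p)$.
As $D_{\fp} \subset \Pi'$, there is a distinguished place $\fp'$ of $X'$ above $\fp$ with completion $K_{\fp}$, and our map is the boundary map at $\fp'$.
By the localization sequence, its cokernel embeds in $H^2(X' \setminus \{\fp'\}, j_! \F_p)$.
This group vanishes, because an affine noetherian scheme of characteristic $p$ has $p$-cohomological dimension at most one.
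\end{proof}

\section{Iwasawa-type asymptotic formula}\label{sec:formula}

In this section we assume Theorem \ref{thm:main2}, which says that $\theta$ is non-degenerate.
We first record a crude bound that is valid for every character.

\begin{lem}\label{lem:weil}
For the non-trivial characters $\chi$ of $\Gamma/\cU_n$, we have $0 \leq \ord_p L(\chi, 1) = O(n)$ uniformly in $\chi$.
\end{lem}

\begin{proof}
The conductor of $\chi$ has degree $O(n)$, so $L(\chi, u)$ has degree $O(n)$.
By Weil's theorem, $L(\chi, 1)$ is a nonzero algebraic integer whose conjugates all have absolute value at most $(1 + \sqrt{q_F})^{O(n)}$.
It lies in the field generated by the values of $\chi$, in which $p$ is totally ramified.
Hence all its conjugates have the same $p$-adic valuation, and taking the norm to $\Q$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
By Theorem \ref{thm:tail}, the integral in Definition \ref{defn:lambda} is finite and $x\lambda(x)$ is bounded.
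The relation $\lambda(px) = \lambda(x)/p$ follows from $\cH_{px} = p^{-1}\cH_x$ and $l(p\alpha) = p \, l(\alpha)$.

For $\alpha \in \cH_n$, put $\nu(\alpha) = \ord_p L(\chi_{\alpha}, 1)$ if $\chi_{\alpha} \neq 1$, and $\nu(\alpha) = 0$ otherwise.
The class number formula $h_{F_n} = h_F \prod_{\chi \neq 1} L(\chi, 1)$ gives
\begin{equation}\label{eq:cnf}
\ord_p(h_{F_n}) = \ord_p(h_F) + [F_n : F] \int_{\cH_n} \nu(\alpha) \, d\alpha.
\end{equation}
We single out two subsets of $\cH_n$:
\begin{align*}
\Sigma_1 &= \{\alpha \mid \chi_{\alpha} \text{ is unramified at some place in } S_F\}, \\
\Sigma_2 &= \{\alpha \mid l(\alpha) \geq (p-1)/p\}.
\end{align*}
The inertia group in $\Gamma$ of a place above $\fp$ contains an open subgroup of $U_{\fp}^{(1)}$, so its image in $\Gamma/\cU_n$ has order at least a constant times $q^n$.
Hence $\vol(\Sigma_1) = O(q^{-n})$.
By Theorem \ref{thm:tail}, we have $\vol(\Sigma_2) = O(n^{-N})$ for every $N$.
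The same bound then holds for $\Sigma = \Sigma_1 \cup \Sigma_2$.

For $\alpha \notin \Sigma$, formulas \eqref{eq:interp} and \eqref{eq:tilt} give the exact equality
\[
\nu(\alpha) = \frac{p}{p-1} \, l(\alpha).
\]
On $\Sigma$, Lemma \ref{lem:weil} gives $\int_{\Sigma} \nu \, d\alpha = O(n \vol(\Sigma))$.
The Cauchy--Schwarz inequality and Theorem \ref{thm:tail} give $\int_{\Sigma} l \, d\alpha = O(\vol(\Sigma)^{1/2})$.
Since $N$ is arbitrary, we conclude that
\[
\int_{\cH_n} \nu(\alpha) \, d\alpha = [F : K] \, \lambda(n) + O(n^{-N})
\]
for every $N$.
The term $\ord_p(h_F)$ in \eqref{eq:cnf} is absorbed in the error, because $[F_n : F]$ grows exponentially.
This proves the formula.

Finally, taking $n = xp^k$ in the formula shows that
\begin{equation}\label{eq:limit}
x\lambda(x) = \lim_{\substack{n = xp^k \\ k \to \infty}} \frac{n \ord_p(h_{F_n})}{[F_n : K]}.
\end{equation}
So $\lambda$ is unique, and in particular it does not depend on $n_0$.
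\end{proof}

\begin{rem}
The proof also shows that $L(\chi, 1)$ is divisible by $p$ for only a proportion $O(n^{-N})$ of the characters of $\Gamma/\cU_n$.
We do not obtain explicit values for the implied constants.
\end{rem}

\begin{rem}
Some tameness assumption is necessary.
If $F/K$ is cyclic of degree $p$ and ramified at $\infty$, then all $[K_n : K]$ places above $\infty$ ramify in $F_n/K_n$.
Genus theory then gives $\ord_p(h_{F_n}) \geq [K_n : K] - O(1)$, which is incompatible with the conclusion of Theorem \ref{thm:main1}.
\end{rem}

\section{Ferrero--Washington-type theorem}\label{sec:FW}

In this section we prove Theorem \ref{thm:main2}.
Fix a finitely generated closed subgroup $H \subset \Gamma$.
Here $H^{\perp}$ is taken inside $\Hom(G, \Z_p)$.
It suffices to find $\alpha \in H^{\perp}$ with $\theta_{\alpha} \neq 0$.

\subsection{A supply of $\Z_p$-extensions}

For $\fp \in S$, let $B_{\fp}$ be the group of those $\beta \in H^{\perp}$ that kill $D_{\fq}$ for all $\fq \in S \setminus \{\fp\}$.

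\begin{lem}\label{lem:supply}
The reductions modulo $p$ of the elements of $B_{\fp}$ restrict to a subspace of finite codimension in $H^1(K_{\fp}, \F_p)$.
\end{lem}

\begin{proof}
Write $\cU_1 = U \times U'$, where $U$ is the factor at $\fp$.
Let $H' \subset G$ be the closed subgroup generated by $H$, the images of the $D_{\fq}$ with $\fq \neq \fp$, and a set of representatives of $G/\cU_1$.
Then $U' \subset H'$, and $H'/U'$ is finitely generated.
So $U \to G/H'$ is surjective with finitely generated kernel.
The saturation of this kernel in $U$ is a direct factor of finite rank.
Hence the homomorphisms $U \to \F_p$ that lift to elements of $B_{\fp}$ form a subspace of finite codimension.
By local class field theory, the restriction map $H^1(K_{\fp}, \F_p) \to \Hom(U, \F_p)$ has finite kernel, and the lemma follows.
\end{proof}

Let $G_L \subset G$ be the open subgroup that fixes $L \cap K_{\infty}$.
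Let $\cA$ be the set of $\alpha \in H^{\perp}$ that map $G_L \cap U_{\fp}^{(1)}$ onto $\Z_p$ for every $\fp \in S$.
By Lemma \ref{lem:supply}, for each $\fp$ some element of $B_{\fp}$ has this property at $\fp$, and the sum of these elements lies in $\cA$.
Thus $\cA$ is non-empty.
It is stable under adding elements of $pH^{\perp}$.

Let $\sigma$ be a simple $\F_p[\Gal(L/K)]$-module.
For $\alpha \in H^{\perp}$, we set
\[
M_{\sigma, \alpha} = \sigma \otimes_{\F_p} \F_p[[t]],
\]
where $g \in \Pi$ acts by $\sigma(g) \otimes (1+t)^{\alpha(g)}$.
Euler products are compatible with induction and multiplicative in exact sequences.
Therefore
\begin{equation}\label{eq:factor}
\theta_{\alpha} = \prod_{\sigma} L(M_{\sigma, \alpha}, 1),
\end{equation}
where $\sigma$ runs, with multiplicities, over the composition factors of the permutation module $\F_p[\Gal(L/K)/\Gal(L/F)]$.

\begin{lem}\label{lem:simple}
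Let $\alpha \in \cA$ and $M = M_{\sigma, \alpha}$.
Then $H^0(K_{\fp}, M) = 0$ for every $\fp \in S$, and every nonzero closed $\Pi$-stable subgroup of $M$ has finite index.
\end{lem}

\begin{proof}
An open subgroup of $D_{\fp}$ acts trivially on $\sigma$, and $\alpha$ does not vanish on it.
This gives the first assertion.

Since $\alpha(G_L) = \Z_p$, the map $\Pi \to \Gal(L/K) \times \Z_p$ is surjective.
So a closed $\Pi$-stable subgroup of $M$ is a module over $\F_p[[t]][\Gal(L/K)]$.
The image of $\F_p[\Gal(L/K)]$ in the endomorphism ring of $\sigma$ is a matrix algebra over a finite field $\F$, and $\F \otimes_{\F_p} \F_p((t))$ is a field.
Hence $\sigma \otimes \F_p((t))$ is a simple module, which gives the second assertion.
\end{proof}

\subsection{First-order deformations}

Let $M = M_{\sigma, \alpha}$ and $\beta \in H^{\perp}$.
Let $M^{\beta} = M \otimes_{\F_p} \F_p[s]/(s^2)$, where $\Pi$ acts on the second factor by $(1+s)^{\beta}$.
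The following proposition is the key step.

\begin{prop}\label{prop:obstruct}
Let $\alpha \in \cA$, and let $\xi \in H^1_c(M)$ be nonzero.
Then there is $\beta \in H^{\perp}$ such that $\xi$ is not in the image of $H^1_c(M^{\beta}) \to H^1_c(M)$.
\end{prop}

\begin{proof}
Suppose that $\xi$ lifts for every $\beta$.
Represent $\xi$ by $(c, (y_{\fq})_{\fq \in S})$.
Let
\[
E = M \oplus \F_p e, \qquad g e = e + c(g),
\]
be the corresponding extension of $\F_p$ by $M$.
The element $e_{\fq} = e - y_{\fq}$ is fixed by $D_{\fq}$.
Fix $\fp \in S$.
For $m \geq 1$, put $E_m = E/t^m M$ and consider
\[
\delta_m \colon H^1(K_{\fp}, \F_p) \to H^2_c(E_m), \qquad b \mapsto \partial_{\fp}(b \, e_{\fp}).
\]
We show that the order of the image of $\delta_m$ is both bounded and unbounded as $m \to \infty$.

\emph{The image is bounded.}
Let $\beta \in B_{\fp}$, and let $b$ be its reduction modulo $p$.
A lift of $\xi$ can be written as $(c + sc', (y_{\fq} + sy'_{\fq}))$, where
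\begin{align*}
c'(gh) &= c'(g) + g c'(h) + b(g) \, g c(h) && (g, h \in \Pi), \\
c'(g) &= (g-1) y'_{\fq} + b(g) \, g y_{\fq} && (g \in D_{\fq}).
\end{align*}
Put $z(g) = b(g) \, g e - c'(g)$.
The first identity shows that $z$ is a cocycle on $\Pi$ with values in $E$.
The second shows that
\[
z(g) = b(g) e_{\fq} - (g-1) y'_{\fq} \qquad (g \in D_{\fq}).
\]
Thus the class of $z$ restricts to $b \, e_{\fp}$ at $\fp$ and to zero at the other places of $S$.
By \eqref{eq:loc}, we obtain $\delta_m(b) = 0$.
By Lemma \ref{lem:supply}, the kernel of $\delta_m$ contains a subspace of finite codimension that does not depend on $m$.

\emph{The image is unbounded.}
By Lemma \ref{lem:simple} and \eqref{eq:loc}, the cocycle $c$ is not a coboundary, so $e_{\fp}$ is not fixed by $\Pi$.
Let $E'$ be the closed $\F_p[\Pi]$-submodule of $E$ generated by $e_{\fp}$.
Then $E' \cap M \neq 0$, so $E'$ has finite index in $E$ by Lemma \ref{lem:simple}.
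For $m \gg 0$ we have $t^m M \subset E'$.
By Lemma \ref{lem:surj}, the image of $\delta_m$ is then the image of $H^2_c(E'/t^m M)$.
Hence the cokernel of $\delta_m$ is the fixed finite group $H^2_c(E/E')$.

On the other hand, the matrix $\Theta$ of Theorem \ref{thm:EK} for $M$ is singular, because $\xi \neq 0$.
Therefore $H^2_c(M/t^m M)$ has order at least $p^m$.
The kernel of $H^2_c(M/t^m M) \to H^2_c(E_m)$ is a quotient of the finite group $H^1_c(\F_p)$.
So the order of $H^2_c(E_m)$ tends to infinity, and so does the order of the image of $\delta_m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}}

The argument combines Proposition \ref{prop:obstruct} with a semicontinuity property of the kind introduced by Greenberg \cite{Gre73}.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $r_{\sigma}(\alpha)$ be the rank of $H^1_c(M_{\sigma, \alpha})$ over $\F_p[[t]]$.
Choose $\alpha \in \cA$ for which $\sum_{\sigma} r_{\sigma}(\alpha)$ is minimal, the sum running over the isomorphism classes of simple modules.
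If every $r_{\sigma}(\alpha)$ is zero, then $\theta_{\alpha} \neq 0$ by \eqref{eq:factor} and Theorem \ref{thm:EK}, and we are done.

Let $\beta \in H^{\perp}$.
For each $\sigma$, apply Theorem \ref{thm:EK} to $\sigma \otimes \F_p[[t,s]]$, with the action twisted by $(1+t)^{\alpha}(1+s)^{\beta}$.
We obtain a matrix
\[
\Theta(s) = \Theta_0 + s \Theta_1 + \cdots
\]
with $\Theta_i$ over $\F_p[[t]]$.
The corank of $\Theta_0$ is $r_{\sigma}(\alpha)$, and the corank of $\Theta(t^{p^k})$ is $r_{\sigma}(\alpha + p^k \beta)$.
A nonzero minor of $\Theta_0$ remains nonzero at $s = t^{p^k}$ for $k \gg 0$.
Hence $r_{\sigma}(\alpha + p^k \beta) \leq r_{\sigma}(\alpha)$ for $k \gg 0$, and the minimality of $\alpha$ forces equality for every $\sigma$.

A power series in $t$ and $s$ that vanishes at $s = t^{p^k}$ for all large $k$ is zero.
So $\Theta(s)$, as a matrix over the discrete valuation ring $\F_p((t))[[s]]$, has the same rank as its reduction $\Theta_0$.
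Every vector in the kernel of $\Theta_0$ therefore lifts to the kernel of $\Theta(s)$ over this ring.
Comparing the coefficients of $s$, we see that $\Theta_1$ maps $\Ker \Theta_0$ into the torsion submodule of $\Cok \Theta_0$.

Now suppose that $r_{\sigma}(\alpha) > 0$ for some $\sigma$, and put $M = M_{\sigma, \alpha}$.
Choose $a$ such that $t^a$ kills the torsion submodule of $H^2_c(M) = \Cok \Theta_0$, and take a nonzero $\xi \in t^a H^1_c(M)$.
These choices do not depend on $\beta$.
For every $\beta$, the vector $\Theta_1 \xi$ lies in the image of $\Theta_0$, which means that $\xi$ lifts to $H^1_c(M^{\beta})$.
This contradicts Proposition \ref{prop:obstruct}.
\end{proof}

\section{Properties of the function $\lambda$}\label{sec:lambda}

We begin with the reason for the oscillation: on suitable short intervals, $\lambda$ is almost constant.

\begin{lem}\label{lem:flat}
There is a constant $c > 0$ with the following property.
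For every large $J$, there is an open interval $I \subset [1, p]$ of length at least $c/J$ such that
\[
\lambda(x) - \lambda(x') = O(J^{-2}) \qquad (x, x' \in I).
\]
\end{lem}

\begin{proof}
The $i$-th factor of $\cH_x$ changes only when $x$ crosses a number of the form $p^e w_i$ with $e \in \Z$.
By \eqref{eq:weights}, the interval $[1, p]$ contains $O(J)$ such numbers with $w_i \leq J$.
Choose $I$ to avoid them.

Let $x \in I$ and $\alpha \in \cH_x$.
If $w_i > J$, then $|\alpha(u_i)| < p^2/J$, so $(1+t)^{\alpha(u_i)} - 1$ has $t$-adic order greater than $J/p^2$.
Here fractional powers of $t$ are allowed when $\alpha$ is not integral.
Hence $\min\{l(\alpha), J/p^2\}$ depends only on the values $\alpha(u_i)$ with $w_i \leq J$.
Its integral over $\cH_x$ is therefore independent of $x \in I$.
By Theorem \ref{thm:tail}, this integral differs from that of $l(\alpha)$ by $O(J^{-2})$.
\end{proof}

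\begin{proof}[Proof of Theorem \ref{thm:main3}]
(1)
Suppose first that $\theta$ is a unit.
Then $l = 0$, so $\lambda = 0$.
By \eqref{eq:interp} and \eqref{eq:aug}, the class number $h_F$ and all the values $L(\chi, 1)$ are $p$-adic units.
Hence $p \nmid h_{F_n}$ for $n \geq n_0$, and (a) holds.

Suppose that $\theta$ is not a unit.
Its reduction modulo $p$ then lies in the closed ideal generated by the elements $u_i - 1$.
For $\alpha \in \cH_x$, this gives
\[
l(\alpha) \geq \min_i |\alpha(u_i)|^{-1} > \frac{w}{px}.
\]
Thus $x\lambda(x)$ is bounded below by a positive constant.
Assume that $x\lambda(x)$ is constant on $\Z[1/p]_{>0}$.
In the interval of Lemma \ref{lem:flat}, choose $x, x' \in \Z[1/p]$ with $x' - x \geq c/(2J)$.
Then $\lambda(x) - \lambda(x')$ is at least a fixed positive multiple of $1/J$, which contradicts the lemma when $J$ is large.
The last assertion of (b) now follows from \eqref{eq:limit}.

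(2)
In $F = C_1$ there is a single place above $\fp$, and it has degree $d$.
By \eqref{eq:aug}, $\theta$ is a unit if and only if $p \nmid d \, h_{C_1}$.

(3)
Choose $n_0$ large enough for both towers, and replace $F$ and $\widetilde{F}$ by their $n_0$-th layers.
Both towers then have Galois group $\Gamma$.
Put $r = [\widetilde{F} : F]$, which is a power of $p$.
In the Euler products we measure degrees over $\F_q$, which does not affect the values at $u = 1$.
If $v \notin S_F$ has residue degree $f$ in $\widetilde{F}$, the Euler factors above $v$ contribute
\[
(1 - \Fr_v^{f} \, u^{f \deg v})^{-r/f} \equiv (1 - \Fr_v \, u^{\deg v})^{-r} \pmod{p}.
\]
So the Stickelberger element of $\widetilde{F}$ is congruent to $\theta^r$ modulo $p$, and $l(\alpha)$ is multiplied by $r$.
The degree $[F : K]$ in Definition \ref{defn:lambda} is also multiplied by $r$, so $\lambda$ is unchanged.
\end{proof}

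\end{document}
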